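# Lee–Yang Positivity and the Spin Liquid in the Two-Chain Hubbard Model

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a substitute for reflection positivity that holds for Hubbard ladders with ordinary, zero-flux hopping. For the half-filled two-chain model with an arbitrarily small rung exchange $J>0$, it bounds the uniform spin susceptibility by $1/J$ and shows that all connected local correlations decay in the ground state. This system is therefore a spin liquid for all hoppings and all $U>J/2$. For the pure Hubbard model on any even number of chains, it shows that the twist index is trivial wherever there is a gap. A length-independent spin gap is not proved.

## 1 Introduction

Noack, White and Scalapino [1] applied the density matrix renormalization group to the two-chain Hubbard model. At half filling, with equal hoppings $t$ and $U=8t$, they found a gapped spin liquid on lattices of up to $2\times32$ sites. Weak-coupling renormalization later gave the same picture at small $U$ [2].

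Proofs have covered much less. The half-filled ground state is a singlet [3], its charge susceptibility is bounded [4], it has a Mott gap at large $U$ [5], and it has no superconducting order [6]. A full gap is known for weakly interacting band insulators [7] and has been certified for a Heisenberg ladder with strong rungs [8]. To our knowledge, no published result excludes even Néel order at intermediate coupling.

In one dimension, excluding this order at zero temperature requires a bound on the uniform spin susceptibility [9]. For spin models the bound comes from reflection positivity and Gaussian domination [10]. For fermions, reflection across bonds requires flux $\pi$ per plaquette [11], so the Hubbard model has neither tool in its spin channel [12].

This paper supplies a replacement. The fermionic Lee–Yang theorem [13] keeps certain traces from vanishing. The mirror symmetry of the ladder, combined with an antiunitary symmetry, makes them real. They are then nonnegative, which is all that Gaussian domination requires.

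For two chains with rung exchange $0<J<2U$, we obtain a susceptibility of at most $1/J$ and a spin gap of at least $J/2L$ on $L$ rungs. We also bound every connected local correlation by a decaying power law, which excludes Néel, dimer, staggered-flux, charge and pairing order. At $J=0$ we fix the sign of the twist index for any even number of chains. These results are nonperturbative and include the hoppings and repulsion of Ref. [1].

They fall short of the full picture of Ref. [1] in three ways. The gap bound is not uniform in $L$, the decay theorem needs $J>0$, and the doped system is not treated.

## 2 The Lee–Yang Property for Fermion Systems

We want the sign of the trace of a product of exponentials. The strategy is to show that the trace cannot pass through zero as the exponents are switched on.

Take spin-$\frac12$ fermions on a finite bipartite lattice with sublattice signs $\varepsilon_x=\pm1$. Label the modes by $\alpha=(x,\sigma)$, $\sigma=\pm1$, and let $s$ be the diagonal matrix with entries $s_\alpha=\varepsilon_x\sigma$. The staggered magnetization of a set $X$ is $M_X=\sum_{x\in X}\varepsilon_xS^z_x$, and $M$ is that of the whole lattice. All traces are over Fock space.

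Let $\Gamma(g)$ be the second quantization of a one-particle matrix $g$. Then
$$\Gamma(g)\Gamma(g')=\Gamma(gg'),\qquad \Gamma(e^a)=\exp\sum a_{\alpha\alpha'}c^\dagger_\alpha c_{\alpha'},\qquad \mathrm{Tr}\,\Gamma(g)=\det(1+g).$$
For a one-particle vector $f$ define
$$m(f)=\sum_{\alpha\alpha'}(sff^\dagger)_{\alpha\alpha'}c^\dagger_\alpha c_{\alpha'}-\tfrac12 f^\dagger sf .$$
The anticommutation relations give $m(f)^2=(f^\dagger sf)^2/4$. We call $f$ *null* if $f^\dagger sf=0$.

Let $\mathcal A$ be the set of invertible operators that are limits of finite products of nonzero scalars and factors of two types:

- (a) $\Gamma(g_0)$ with $g_0^\dagger sg_0\ge s$;
- (b) $1+\lambda\, m(f)m(f')$ with $\lambda\ge0$ and $f,f'$ null.

This set is closed under products and under invertible limits. Up to scalars, type (a) includes the following operators.

1. $e^{\xi K}$, for real $\xi$ and a Hermitian bilinear $K$ whose matrix anticommutes with $s$. Examples are hopping between sublattices and the transverse spin components.
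2. $\exp(i\sum\theta_\alpha n_\alpha)$, for real $\theta_\alpha$.
3. $e^{zm(f)}$, for $\mathrm{Re}\,z\ge0$.

In the first two cases $g_0^\dagger sg_0=s$. In the third, with $c=f^\dagger sf$, we have $g_0^\dagger sg_0=s+c^{-1}(e^{2c\,\mathrm{Re}\,z}-1)ff^\dagger$, where the coefficient means $2\,\mathrm{Re}\,z$ if $c=0$.

The next lemma is a time-dependent form of the theorem of Rayudu, Misawa, Zhao and Takahashi [13]. Step (b) of its proof follows the idea of Lieb and Sokal [14].

**Lemma 1.** *If $Y\in\mathcal A$ and $g^\dagger sg>s$, then $\mathrm{Tr}\,Y\Gamma(g)\ne0$.*

*Proof.* If $gv=-v$, then $v^\dagger g^\dagger sgv=v^\dagger sv$, which forces $v=0$. Hence $\det(1+g)\neq0$, and the claim holds for $Y=1$.

Suppose it holds for $Y$. It survives right multiplication by a factor (a), because $(g_0g)^\dagger s(g_0g)\ge g^\dagger sg>s$.

For a factor (b), note that $1+um(f)=e^{um(f)}$ when $f$ is null. The polynomial
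$$\mathrm{Tr}\,Y(1+um(f))(1+um(f'))\Gamma(g)=a_0+a_1u+a_2u^2$$
therefore has no zero with $\mathrm{Re}\,u\ge0$. We need $a_0+\lambda a_2\ne0$, which is clear if $a_2=0$. Otherwise both roots have negative real part, so their product $a_0/a_2$ cannot equal $-\lambda$.

Finally, an invertible limit $Y$ conserves particle number. The polynomial $\mathrm{Tr}\,Y\Gamma(g)$ thus equals $\langle0|Y|0\rangle\ne0$ at $g=0$ and is not identically zero. By Hurwitz's theorem it has no zero in the open set $g^\dagger sg>s$. ∎

### 2.1 The Sign of the Trace

**Lemma 2.** *Let $\Theta$ be antiunitary and commute with $M$ and with $Y_1,\dots,Y_n$. Suppose $e^{\lambda Y_j}\in\mathcal A$ for $0\le\lambda\le1$. Then $\mathrm{Tr}\,e^{Y_1}\cdots e^{Y_n}\ge0$.*

*Proof.* Fix $h>0$ and put $\varphi(\lambda)=\mathrm{Tr}\,e^{\lambda Y_1}\cdots e^{\lambda Y_n}e^{2hM}$. The operator in the trace commutes with $\Theta$, so $\varphi$ is real. Since $e^{2hM}=\Gamma(e^{hs})$ and $se^{2hs}>s$, Lemma 1 shows that $\varphi$ never vanishes on $[0,1]$. As $\varphi(0)>0$, continuity gives $\varphi(1)>0$. Now let $h\downarrow0$. ∎

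We will also use the antiunitary particle–hole map $\Theta_0$ defined by $c_\alpha\mapsto s_\alpha c^\dagger_\alpha$. It sends $m(f)$ to $-m(f)$ for every $f$. It reverses $n_\alpha-\frac12$ and $S^z_x$, and it fixes $S^x_x$, $S^y_x$ and hopping between sublattices.

## 3 Inequalities

Three general estimates are needed. The first is Gaussian domination. The second turns it into decay of correlations that carry a conserved charge. The third controls the remaining correlations.

### 3.1 Gaussian Domination

**Lemma 3.** *Let*
$$H=H_0+\tfrac12\sum_j\Lambda_jQ_j^2-\tfrac12\sum_k\Lambda_k'D_k^2,$$
*with Hermitian operators and $\Lambda_j,\Lambda'_k>0$. Suppose that $e^{-\tau H_0}$, $e^{i\xi Q_j}$ and $e^{\xi D_k}$ lie in $\mathcal A$ for $\tau\ge0$ and real $\xi$. Suppose also that one antiunitary operator commutes with $M$, $H_0$, all $iQ_j$ and all $D_k$. Then, for real $B_j$,*
$$\mathrm{Tr}\,e^{-\beta(H-\sum B_jQ_j)}\le \exp\Big(\beta\sum_j\frac{B_j^2}{2\Lambda_j}\Big)\,\mathrm{Tr}\,e^{-\beta H}.\tag{1}$$

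*Proof.* Let $Z(b)$ be the partition function with $Q_j$ replaced by $Q_j-b_j$. The argument has four steps.

1. Approximate $Z(b)$ by a Trotter product with time step $\delta$, giving each square its own factor.
2. Introduce an independent standard Gaussian variable $\xi$ for every such factor, using
$$e^{-\delta\Lambda(Q-b)^2/2}=\mathbb E\,e^{i\sqrt{\delta\Lambda}\,\xi(Q-b)},\qquad e^{\delta\Lambda' D^2/2}=\mathbb E\,e^{\sqrt{\delta\Lambda'}\,\xi D}.$$
3. The result is $\mathbb E[e^{-i\phi}\,w(\xi)]$. Here $\phi$ is real and linear in $b$, and the trace $w(\xi)$ does not depend on $b$.
4. Lemma 2 gives $w(\xi)\ge0$, so the modulus of the result is at most its value at $b=0$.

Letting $\delta\to0$ gives $Z(b)\le Z(0)$. This is (1) with $B_j=\Lambda_jb_j$. ∎

### 3.2 Charged Correlations

This step is a ground-state version of the complex rotation method [15]; related bounds appear in Ref. [9].

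Consider a row of cells with charges $Q_k$ and Hamiltonian $H=\sum_kH_k+\sum_k(T_k+T_k^\dagger)$. Each $H_k$ commutes with all the charges. The term $T_k$ moves charge $\frac12$ from cell $k+1$ to cell $k$, and $\|T_k+T_k^\dagger\|\le4t$. Let $E_0$ be the ground-state energy.

**Lemma 4.** *Suppose that, for all real $B_k$,*
$$H-\sum_kB_kQ_k\ge E_0-\sum_k\frac{B_k^2}{2\Lambda}.\tag{2}$$
*Let $O$ act on $w$ consecutive cells and satisfy $[\sum Q_k,O]=qO$ with $|q|\ge\frac12$. Let $O'$ act at distance at least $r\ge1$ from those cells. Then every normalized ground state $\Omega$ obeys*
$$|\langle\Omega,OO'\Omega\rangle|\le e^{(w+2)/8}\|O\|\|O'\|\,r^{-\gamma},\qquad \gamma=\min\Big\{\frac14,\frac{\sqrt{\Lambda/t}}{100}\Big\}.\tag{3}$$

*Proof.* Set $\kappa=4\gamma\le1$ and $v=\sqrt{2\Lambda t}$. Let $d_k$ be the distance of cell $k$ from the $w$ cells, and define
$$\theta_k(\tau)=\pm\kappa\Big[\log\frac{r}{1+d_k+v\tau}\Big]_+,\qquad G_\tau=e^{\sum\theta_k(\tau)Q_k},\qquad\psi_\tau=G_\tau\Omega .$$
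For large $\tau$ we have $\psi_\tau=\Omega$.

The vector $\psi_\tau$ is an eigenvector of $G_\tau HG_\tau^{-1}$ with eigenvalue $E_0$. With $\delta_k=\theta_k-\theta_{k+1}$, the Hermitian part of this operator is
$$H+\sum_k\big(\cosh(\delta_k/2)-1\big)(T_k+T_k^\dagger).$$
Since $|\delta_k|\le1$, we have $4(\cosh(\delta_k/2)-1)\le\delta_k^2$. The normalized expectation of $H-E_0$ in $\psi_\tau$ is therefore at most $t\sum\delta_k^2$. Applying (2) with $B_k=-\dot\theta_k$ gives
$$-\frac{d}{d\tau}\log\|\psi_\tau\|\le t\sum_k\delta_k^2+\frac1{2\Lambda}\sum_k\dot\theta_k^2 .$$

At distance $d$, both $|\delta_k|$ and $|\dot\theta_k|/v$ are at most $\kappa/(1+d+v\tau)$, and both vanish for $d\ge r$. For a bond, $d$ is the smaller distance of its two ends. Integration over $\tau$ and summation give, for either sign of $\theta$,
$$\log\|G_0\Omega\|\le\kappa^2\sqrt{2t/\Lambda}\,(w+2+2\log r)\le\frac{\kappa}{16}(w+2+2\log r).$$

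Choose the sign of $\theta$ to be that of $q$. Then $G_0OO'G_0^{-1}=r^{\kappa|q|}OO'$, so
$$|\langle\Omega,OO'\Omega\rangle|\le r^{-\kappa/2}\|O\|\|O'\|\,\|G_0\Omega\|\,\|G_0^{-1}\Omega\|.$$
The two norm bounds now give (3). ∎

### 3.3 Neutral Correlations

Mishra and Senthilkumar [12] compared two spin susceptibilities using real stability. We need a comparison of that kind for arbitrary number-conserving operators. Write $\langle\cdot\rangle$ for the Gibbs state and $\langle O;O'\rangle=\langle OO'\rangle-\langle O\rangle\langle O'\rangle$.

We use one published theorem [16]. If a real polynomial $p(x,y)$ has no zero with $\mathrm{Im}\,x>0$ and $\mathrm{Im}\,y>0$, then
$$p=\pm\det(xA_1+yA_2+A_0),$$
where the matrices are real symmetric and $A_1,A_2\ge0$.

**Lemma 5.** *Suppose $e^{-\beta H}\in\mathcal A$ and $H$ commutes with $\Theta_0$. Let $O$ and $O'$ conserve particle number and act on disjoint sets $X$ and $X'$ of at most $w$ sites each. Then*
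$$|\langle O;O'\rangle|\le C_w\|O\|\|O'\|\,\langle M_XM_{X'}\rangle,\tag{4}$$
*where $C_w$ depends only on $w$.*

*Proof.* Take unit vectors $f_1,\dots,f_n$ on $X$ and $f_1',\dots,f'_n$ on $X'$. Write $m_j=m(f_j)$ and $m'_k=m(f'_k)$, and form the ordered product
$$P(u,v)=\Big\langle\prod_j(1+u_jm_j)\prod_k(1+v_km'_k)\Big\rangle .$$

*Zeros of $P$.* We claim that $P\ne0$ when all variables have positive real part. With $c=f^\dagger sf$, the operator $e^{zm(f)}$ is a nonzero multiple of $1+um(f)$, where $u=(2/c)\tanh(cz/2)$, or $u=z$ if $c=0$. As $z$ ranges over the right half-plane, $u$ covers that half-plane except for the point $2/|c|$.

Apply Lemma 1 with $g=e^{hs}$ and let $h\downarrow0$. Since $P(0,0)=1$, Hurwitz's theorem proves the claim off these exceptional hyperplanes. A remaining zero would force $P$ to vanish on one whole hyperplane. Setting the other variables to zero would then give a real root of $1+u\langle m(f)\rangle$. This is impossible, because $\Theta_0$ makes $\langle m(f)\rangle$ purely imaginary.

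*Determinant form.* For $e,e'\in(0,1]^n$ put $p(x,y)=P(-ixe,-iye')$. This polynomial is real, again by $\Theta_0$, so the theorem above applies. The matrix $A_0$ is invertible because $p(0,0)=1$. With $G_{ab}=A_a^{1/2}A_0^{-1}A_b^{1/2}$, a Schur complement gives $p(x,0)=\det(1+xG_{11})$, $p(0,y)=\det(1+yG_{22})$ and
$$\frac{p(x,y)}{p(x,0)\,p(0,y)}=\det\big[1-xy\,(1+xG_{11})^{-1}G_{12}(1+yG_{22})^{-1}G_{12}^{T}\big].\tag{5}$$
The coefficient of $xy$ in (5) shows that
$$\|G_{12}\|_{\rm HS}^2=\sum_{jk}e_je'_k\langle m_j;m'_k\rangle .$$

For $n=1$ this gives $\langle m(f);m(f')\rangle\ge0$ for all $f$ on $X$ and $f'$ on $X'$. The sum of $m(f)$ over an orthonormal basis of the modes on $X$ is $2M_X$, and $\langle M_X\rangle=0$. Hence
$$0\le\langle m_j;m'_k\rangle\le4\mu,\qquad \|G_{12}\|_{\rm HS}^2\le4n^2\mu,\qquad \mu:=\langle M_XM_{X'}\rangle\le w^2/4 .$$

*General operators.* Since $\|m_j\|\le\frac32$, we have $|p(x,0)-1|<1$ for $|x|\le1/(4n)$. It follows that $\|G_{11}\|\le4n$, and the same holds for $G_{22}$. At $x=y=1/(8n)$, the matrix subtracted from $1$ in (5) therefore has trace norm at most $\mu/4$. This gives
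$$|P(u,v)-P(u,0)P(0,v)|\le4(e^{\mu/4}-1)$$
for $u=-ie/(8n)$ and $v=-ie'/(8n)$.

A polynomial of fixed degree that is bounded on a fixed cube has correspondingly bounded coefficients. So the connected correlation between any ordered subproduct of the $m_j$ and any ordered subproduct of the $m'_k$ is at most $C_{n,w}\mu$.

The matrices $sff^\dagger$ span all one-particle matrices on $X$, and number-conserving operators are polynomials in bilinears. By repeating a spanning list of vectors enough times, we can make the subproducts span all such operators, with $n$ depending only on $w$. This proves (4). ∎

## 4 Results for the Two-Chain Hubbard Model

Label sites by $x=(i,\lambda)$, with rung $i=1,\dots,L$ and chain $\lambda=1,2$, and let $\varepsilon_x=(-1)^{i+\lambda}$. Put $\nu_{x\sigma}=n_{x\sigma}-\frac12$ and $q_x=(n_x-1)/2$. The Hamiltonian is
$$H=K+U\sum_x\nu_{x\uparrow}\nu_{x\downarrow}+J\sum_i\big(\mathbf S_{i1}\cdot\mathbf S_{i2}-q_{i1}q_{i2}\big).\tag{6}$$
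Here $K$ is nearest-neighbor hopping, with amplitude $t_y>0$ along the chains and any real amplitude $t_x$ on the rungs. The chains have open ends unless stated otherwise.

At $J=0$ this is the model of Ref. [1], with the chemical potential set for half filling. For $J>0$ it is a rung version of the $t$–$U$–$J$ ladder [17]. Zero temperature means the limit $\beta\to\infty$ of the Gibbs state.

We need two ways of rewriting (6). Both involve the pure Hubbard Hamiltonian
$$H_0=K+(U-J/2)\sum_x\nu_{x\uparrow}\nu_{x\downarrow}.$$

On one site,
$$(S^x)^2=(S^y)^2=(S^z)^2=\tfrac18-\tfrac12\nu_\uparrow\nu_\downarrow,\qquad q^2=\tfrac18+\tfrac12\nu_\uparrow\nu_\downarrow .$$
With $S^z_i=S^z_{i1}+S^z_{i2}$ and $\mathbf D_i=\mathbf S_{i1}-\mathbf S_{i2}$, expanding the squares gives the first form,
$$H=H_0+\frac J2\sum_i\Big[(S^z_i)^2+(q_{i1}-q_{i2})^2-(D^x_i)^2-(D_i^y)^2\Big].\tag{7}$$

For the second form, let $e_{x\sigma}$ be the unit vector of a mode. The vectors $f_{i\sigma\zeta}=(e_{i1\sigma}+\zeta e_{i2\sigma})/\sqrt2$ with $|\zeta|=1$ are null. Dropping the rung index, we have
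$$m(f_{\sigma\zeta})=\tfrac12\varepsilon_{1}\sigma\big(n_{1\sigma}-n_{2\sigma}+\bar\zeta c^\dagger_{1\sigma}c_{2\sigma}-\zeta c^\dagger_{2\sigma}c_{1\sigma}\big),$$
$$\sum_{\zeta^4=1}m(f_{\uparrow\zeta})m(f_{\downarrow\zeta})=-(n_{1\uparrow}-n_{2\uparrow})(n_{1\downarrow}-n_{2\downarrow})-S_1^+S_2^--S_1^-S_2^+ .$$
Since $S^z_1S^z_2-q_1q_2=-\frac12(\nu_{1\uparrow}\nu_{2\downarrow}+\nu_{1\downarrow}\nu_{2\uparrow})$, it follows that
$$H=H_0-\frac J2\sum_i\sum_{\zeta^4=1}m(f_{i\uparrow\zeta})\,m(f_{i\downarrow\zeta}).\tag{8}$$

The on-site repulsion has the same structure. The null vectors $(e_{x\uparrow}\pm e_{x\downarrow})/\sqrt2$ give $m_\pm=\varepsilon_x(S^z_x\pm iS^y_x)$, and
$$\nu_{x\uparrow}\nu_{x\downarrow}=\tfrac14-\tfrac12(m_+m_-+m_-m_+).$$
The Trotter formula therefore shows that
$$e^{-\tau H_0},\ e^{-\tau H}\in\mathcal A\qquad\text{for }\tau\ge0\text{ and }0\le J\le2U.\tag{9}$$
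Both Hamiltonians commute with $\Theta_0$, with time reversal, with spin rotations, and with the mirror $R$ that exchanges the chains. The mirror exchanges the sublattices and so reverses $M$.

We begin with the pure Hubbard model. At $J=0$, (9) holds for any number $W$ of chains. When $W$ is even, the mirror $\lambda\mapsto W+1-\lambda$ still reverses $M$. Let $\nu_{j\sigma}=\sum_\lambda\nu_{j\lambda\sigma}$ be the total on rung $j$.

**Theorem 1.** *Let $W$ be even, $J=0$ and $U\ge0$. The chains may be open, or periodic with $L$ even. At every temperature and for all real $\theta_{j\sigma}$,*
$$\Big\langle\exp\Big(i\sum_{j\sigma}\theta_{j\sigma}\nu_{j\sigma}\Big)\Big\rangle\ge0 .\tag{10}$$
*If the periodic system has a unique ground state with gap $\Delta\ge2\pi^2Wt_y/L$, then the twist operator $V=\exp(2\pi i\sum_jj\,\nu_{j\uparrow}/L)$ satisfies*
$$\langle V\rangle\ge\Big(1-\frac{2\pi^2Wt_y}{L\Delta}\Big)^{1/2}\tag{11}$$
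*in that state. The same statements hold for $W=2$ and $0<J\le2U$.*

*Proof.* The antiunitary operator $\Theta_0R$ commutes with $M$, with $H$ and with every $i\nu_{j\sigma}$. Lemma 2 gives (10).

For (11) we use the Lieb–Schultz–Mattis estimate [18]. The average of the energies of $V\Omega$ and $V^\dagger\Omega$ exceeds $E_0$ by at most
$$WLt_y\big(1-\cos(2\pi/L)\big)\le2\pi^2Wt_y/L .$$
It also exceeds $E_0$ by at least $\Delta(1-|\langle V\rangle|^2)$. This bounds $|\langle V\rangle|$ from below, and (10) fixes the sign. ∎

The limiting sign of $\langle V\rangle$ is the index that separates the rung-singlet phase, with sign $+$, from the Haldane phase, with sign $-$ [18]. A half-filled Hubbard ladder with an even number of chains is therefore never in the Haldane phase, at any $U\ge0$ or $t_x$.

We now return to two chains and add the exchange.

**Theorem 2.** *Let $0<J<2U$. For all hoppings, all $\beta$ and all real $B_i$,*
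$$\mathrm{Tr}\,e^{-\beta(H-\sum B_iQ_i)}\le\exp\Big(\frac{\beta}{2\Lambda}\sum_iB_i^2\Big)\,\mathrm{Tr}\,e^{-\beta H}\tag{12}$$
*holds in each of the following cases:*

- *spin: $Q_i=S^z_i$ and $\Lambda=J$;*
- *charge: $Q_i=q_{i1}+q_{i2}$ and $\Lambda=2U-J$.*

*Proof.* For spin, apply Lemma 3 to (7). Take the antiunitary operator to be $R$ combined with time reversal. It maps $\mathbf S_{i1}$ to $-\mathbf S_{i2}$ and $q_{i1}$ to $q_{i2}$, and likewise with the chains exchanged. It therefore fixes $M$, $H_0$, $\mathbf D_i$, $iS^z_i$ and $i(q_{i1}-q_{i2})$. The required exponentials lie in $\mathcal A$ by (9) and by examples 1 and 2 of Section 2.

For charge, write $H=H'+(2U-J)\sum_xq_x^2+\text{const}$, where $H'$ is (6) at $U=J/2$. By (9), $e^{-\tau H'}\in\mathcal A$. Take $\Theta_0$ combined with a spin rotation by $\pi$ about the $x$ axis. This fixes $M$, $H'$ and every $iq_x$. Lemma 3, with the same field on both sites of a rung, gives (12). ∎

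The charge case extends the bound of Kubo and Kishi [4] to $J>0$. The spin case is the bound for which reflection positivity is unavailable. Expanding it to second order in $B$ shows that the susceptibility of the total rung spin is at most $1/J$ per rung, at every wave vector and temperature.

As $\beta\to\infty$, (12) becomes (2). Optimizing over a uniform field shows that a state with spin $S$ and $N$ electrons has
$$E-E_0\ge\max\Big\{\frac{JS^2}{2L},\ \frac{(2U-J)(N-2L)^2}{8L}\Big\}.$$
Every ground state is thus a half-filled singlet, and the spin gap is at least $J/2L$.

**Theorem 3.** *Let $0<J<2U$ and set*
$$\gamma=\min\Big\{\frac14,\ \frac1{100}\sqrt{\frac{\min(J,\,2U-J)}{t_y}}\Big\}.$$
*Let $O$ and $O'$ be any operators, each acting on at most $w$ consecutive rungs, with the two blocks at distance $r\ge1$. At zero temperature,*
$$|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le C_w\|O\|\|O'\|\,r^{-\gamma}.$$
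*The constant depends only on $w$. In particular, the bound is uniform in $L$ and $t_x$.*

*Proof.* In both cases of Theorem 2, the rung terms of $H$ conserve each $Q_i$. The four hopping terms between adjacent rungs each transfer charge $\pm\frac12$ and have total norm at most $4t_y$. Lemma 4 therefore applies to spin and to charge.

Decompose $O$ into at most $8w+1$ components that change the particle number by definite amounts. Each has norm at most $\|O\|$. A component that changes the number has zero mean, and the charge case of Lemma 4 bounds its correlation with $O'$.

The remaining component of $O$ is correlated only with the number-conserving part of $O'$. Lemma 5 holds uniformly in $\beta$, so it bounds this correlation by a constant times
$$\|O\|\|O'\|\sum_{x\in X,\,y\in X'}|\langle S^z_xS^z_y\rangle| ,$$
where $X$ and $X'$ are the two blocks. Rotation invariance gives $\langle S^z_xS^z_y\rangle=\frac12\langle S^+_xS^-_y\rangle$, and the spin case of Lemma 4 bounds each of these terms. ∎

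Theorem 3 covers the spin and pair field correlations measured in Ref. [1], as well as dimer and current correlations. For any local operator and any wave vector, the variance of its modulated average along the ladder tends to zero as $L\to\infty$. There is no long-range order in any local observable.

## 5 Conclusion

The Lee–Yang property and a mirror symmetry together make twisted fermion traces nonnegative. This replaces reflection positivity for ladders with zero flux. With any rung exchange $0<J<2U$, the half-filled two-chain model has a bounded spin susceptibility and is a spin liquid at all hoppings. Without the exchange, every gapped ladder with an even number of chains has the twist index of the rung-singlet phase.

The exponent $\gamma$ is small and tends to zero with $J$, and the bounds still allow a critical spin liquid whose gap closes as $1/L$. We have not excluded that possibility or extended Theorem 3 to $J=0$.
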